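\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,inner=3.5cm,outer=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}[1]{{\overline{#1}\vphantom{#1}^{H}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\title{Contracting combing compactifications via limit rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

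\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Engel and Wulff: for a coherent and expanding combing, the combing compactification of the Rips complex is contractible and contains the corona as a $Z$-set.
One application of the triangle inequality shows that being asymptotic is a closed equivalence relation on the limits of combing paths.
The quotient is the corona, and partitions of unity on the compactification then yield a contraction which is affine on probability measures.
\end{abstract}

\tableofcontents

\section{Introduction}

A boundary at infinity is most useful when attaching it to a contractible space preserves contractibility. Bestvina--Mess \cite{BM} established this for the Rips complexes of hyperbolic groups, and Bestvina \cite{Bes} turned the phenomenon into the notion of a $Z$-structure.

Engel--Wulff \cite{EW} found a general source of such boundaries. They associate a corona $\partial_HX$ to each proper combing $H$ of a space $X$ and attach it to the Rips complexes $P_R(X)$. Their main theorem says that the result is contractible if $H$ is coherent and expanding. Their applications to coarse assembly maps, to cohomological dimension and to $Z$-structures all rest on it. Our aim is to give a simpler proof of this theorem.

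\subsection{Contractibility of the compactified Rips complex}

The definitions are recalled in Section~\ref{sec_combed}. The following is \cite[Theorem~5.7]{EW} together with the $Z$-set assertion from the introduction of that paper.\footnote{Numbers in references to \cite{EW} are those of the arXiv version.}

\begin{thmintro}[Engel--Wulff; Theorem~\ref{thm_main}]\label{thm_A}
Suppose that $H$ is a coherent and expanding combing, starting at $p$, of a proper discrete metric space $X$.

Then the $\sigma$-compact space $\cc{\cP(X)}$ admits a contraction fixing $p$, and $\partial_HX$ is a $Z$-set in it. In particular, each $\cc{P_R(X)}$ contracts to $p$ inside $\cc{P_S(X)}$ for some $S>R$.
\end{thmintro}

The proof in \cite{EW} is the only one we know in this generality. Following Roe's treatment of hyperbolic spaces \cite{Roe}, it chooses one limit of combing paths for each point of the corona and shows that this choice is pseudo-continuous. The corona is defined as the spectrum of a function algebra, so this requires a supply of functions in that algebra. They are built from a dyadic family of nested subsets of $X$, by an induction which keeps track of growing scales, times and exceptional sets \cite[Lemma~5.6]{EW}. A partition of unity then produces a homotopy, whose continuity at time infinity is checked by means of an auxiliary combing.

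\subsection{Limit rays and probability measures}

We keep all limits of combing paths at once. Together with the paths themselves they form a compact space $\Omega\supset X$, and we call the points of $\Omega\setminus X$ \emph{rays}. The whole geometric content of the proof is the following observation (Lemma~\ref{lem_rays}):
\begin{itemize}
\item Two rays at bounded distance from each other are at distance at most $3c$, where $c$ is a constant of coherence and expandingness.
\end{itemize}
Being at bounded distance is visibly an equivalence relation, and being at distance at most $3c$ is visibly a closed condition. So the quotient is a compact Hausdorff space, and the required functions are just the continuous functions on it.

\begin{thmintro}[Theorem~\ref{thm_rays}]\label{thm_B}
In the situation of Theorem~\ref{thm_A}, the combing compactification $\cc{X}$ is the quotient of $\Omega$ obtained by identifying rays at bounded distance from each other.
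\end{thmintro}

This makes standard extensions, pseudo-continuity and the dyadic induction unnecessary. A second simplification comes from viewing every $\cc{P_R(X)}$ as a space of probability measures on $\cc{X}$. The contraction is then dual to a path of positive linear operators on $C(\cc{X})$, and its continuity is a one-line estimate.

Besides Gelfand duality we use two textbook facts.
\begin{enumerate}[(T1)]
\item The quotient of a compact Hausdorff space by an equivalence relation with closed graph is compact Hausdorff \cite[Chapter~I, \S10.4]{Bou}.
\item Every finite open cover of a compact Hausdorff space has a subordinate continuous partition of unity \cite[Theorem~2.13]{Rud}.
\end{enumerate}
No result of \cite{EW} is assumed.

Several ingredients have a history. Boundaries made of asymptotic classes of rays were studied by Neumann--Shapiro \cite{NS} for automatic structures, by Descombes--Lang \cite{DL} for convex bicombings and by Fukaya--Oguni \cite{FO} for coarsely convex spaces. Uniform bounds between asymptotic rays are familiar in the last two settings, as they are in hyperbolic spaces. For hyperbolic groups, presenting the boundary as a quotient of a space of sequences goes back to Gromov; see Coornaert--Papadopoulos \cite{CP}. The combing corona has been identified with the usual boundary for hyperbolic and $\mathrm{CAT}(0)$ spaces \cite[Section~3]{EW}, for coarsely convex spaces \cite{FO}, and for consistent convex bicombings by Danielski \cite{Dan}. Rips complexes are treated as spaces of measures by Kasparov--Skandalis \cite{KS}, and Wulff \cite{Wul} contracts the uncompactified Rips complex by pushing measures forward. Finally, the proof of Lemma~\ref{lem_proper} and the idea of averaging points of combing paths with a partition of unity are taken from \cite{EW}.

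\section{Combed spaces and their compactifications}
\label{sec_combed}

Section~\ref{sec_combings} recalls the definitions of \cite{EW} for metric spaces. In Section~\ref{sec_rips} we describe the compactified Rips complexes in terms of measures.

Throughout, $(X,d)$ is a proper discrete metric space, so its bounded subsets are finite. We write $B_r(K)$ for the closed $r$-neighborhood of $K$, and $\N=\{0,1,2,\dots\}$.

\subsection{Coherent and expanding combings}
\label{sec_combings}

\begin{defn}
A \emph{combing} $H$ starting at $p\in X$ is a sequence of maps $H_n\colon X\to X$, $n\in\N$, with the following properties.
\begin{enumerate}[(C1)]
\item $H_0$ is constant with value $p$, and every $H_n$ fixes $p$.
\item Each point of $X$ is fixed by $H_n$ for all sufficiently large $n$.
\item For each $r\geq0$ there is a $\rho(r)\geq0$ such that $d(H_m(x),H_n(y))\leq\rho(r)$ whenever $d(x,y)\leq r$ and $|m-n|\leq1$.
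\end{enumerate}
It is \emph{coherent} if there is a constant $c\geq 0$ with
\begin{equation}\label{eq_coh}
d(H_m(H_n(x)),H_m(x))\leq c\qquad\text{for all }x\in X\text{ and }m\leq n\,.
\end{equation}
It is \emph{expanding} if there is a constant $c\geq 0$ such that, given $r\geq0$ and $m\in\N$, all but finitely many $x\in X$ satisfy
\begin{equation}\label{eq_exp}
d(H_m(x),H_m(y))\leq c\qquad\text{for all }y\in B_r(x)\,.
\end{equation}
\end{defn}

We fix a coherent and expanding combing $H$ and one constant $c$ for both conditions. By (C1) and (C3) the image $H_n(X)$ lies in $B_{n\rho(0)}(p)$, so it is finite.

The next lemma expresses that $H$ is proper (cf.~\cite[Lemmas~2.7 and~2.9]{EW}).

\begin{lem}\label{lem_proper}
Let $K\subset X$ be finite. Then the following holds for all sufficiently large $n$: if $x$ or $H_n(x)$ lies in $K$, then $H_n(x)=x$. In particular, $H_n^{-1}(K)=K$.
\end{lem}

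\begin{proof}
Let $n$ be so large that $H_n$ is the identity on $L\coloneqq B_{c+\rho(0)}(K)$, and suppose that $H_n(x)\in K$. We show by induction that $H_k(x)\in B_c(K)$ for all $k\geq n$. If this holds for $k$, then $H_{k+1}(x)\in L$. Hence $H_{k+1}(x)=H_n(H_{k+1}(x))$, and by \eqref{eq_coh} this point is within $c$ of $H_n(x)\in K$. Taking $k$ large we get $x\in L$, and so $H_n(x)=x$.
\end{proof}

A bounded function $f\colon X\to\C$ has \emph{vanishing variation} if
\[\Var_rf(x)\coloneqq\sup\{|f(x)-f(y)|\mid d(x,y)\leq r\}\]
vanishes at infinity for every $r\geq0$.

\begin{defn}
Let $C_H(X)$ be the unital $C^*$-algebra of bounded functions $f\colon X\to \C$ which have vanishing variation and satisfy $\|f\circ H_n-f\|\to0$ in the supremum norm. Its spectrum is the \emph{combing compactification} $\cc{X}$.
\end{defn}

By Lemma~\ref{lem_proper} this algebra contains the finitely supported functions, and hence $C_0(X)$. Thus $X$ is an open, dense and discrete subset of $\cc{X}$. The complement $\partial_HX$ is the \emph{combing corona}; it is the spectrum of $C_H(X)/C_0(X)$. We identify $C_H(X)$ with $C(\cc{X})$.

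\subsection{Compactified Rips complexes}
\label{sec_rips}

The \emph{Rips complex} $P_R(X)$ is the locally finite simplicial complex whose points are the probability measures on $X$ with support of diameter at most $R$. Choose a map $\pi\colon P_R(X)\to X$ with $\pi(z)\in\supp z$. Coarse notions on $P_R(X)$, such as vanishing variation, refer to the pseudometric $d(\pi(z),\pi(z'))$.

\begin{defn}[{cf.~\cite[Examples~4.7 and~4.8]{EW}}]\label{defn_rips}
The compactification $\cc{P_R(X)}$ is the spectrum of the algebra $A_R$ of bounded continuous functions on $P_R(X)$ which have vanishing variation and whose restriction to $X$ lies in $C_H(X)$.
\end{defn}

\begin{rem}
One may instead transport $H$ to $P_R(X)$, that is, take a combing $\tilde H$ of $P_R(X)$ with $\tilde H_n$ close to $H_n\circ\pi$ uniformly in $n$, and form its combing compactification. The result is the same, because for bounded $g$ of vanishing variation
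\[\big(g\circ\tilde H_n-g\big)-\big(g\circ H_n-g\big)\circ\pi\longrightarrow0\quad\text{uniformly.}\]
Indeed, let $K\subset X$ be a large finite set and let $n$ be large. If $\pi(z)\in K$, both brackets vanish at $z$. Otherwise also $H_n(\pi(z))\notin K$ by Lemma~\ref{lem_proper}, so both $g(z)-g(\pi(z))$ and $g(\tilde H_n(z))-g(H_n(\pi(z)))$ are small.
\end{rem}

Let $\Prob(\cc{X})$ be the space of probability measures on $\cc{X}$, regarded as unital positive functionals on $C_H(X)$, with the weak-$*$ topology. We identify points of $\cc{X}$ with their Dirac measures.

\begin{lem}\label{lem_measures}
The space $\cc{P_R(X)}$ is the subspace $P_R(X)\cup\partial_HX$ of $\Prob(\cc{X})$.
\end{lem}

\begin{proof}
For $f\in C_H(X)$ and $z\in P_R(X)$ put $\hat f(z)\coloneqq z(f)$. This is a continuous extension of $f$ with $|\hat f-f\circ\pi|\leq(\Var_Rf)\circ\pi$, so $\hat f\in A_R$. Hence the restriction map $A_R\to C_H(X)$ is onto. The preimage of $C_0(X)$ under it is $C_0(P_R(X))$, because $g-g\circ\pi$ vanishes at infinity for all $g\in A_R$. We obtain
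\[A_R/C_0(P_R(X))\cong C_H(X)/C_0(X)\,,\]
which is the canonical identification of $\cc{P_R(X)}\setminus P_R(X)$ with $\partial_HX$.

Under this identification $\hat f$ has the value $f(\xi)$ at $\xi\in\partial_HX$. So $\mu\mapsto\mu(f)$ is continuous on $\cc{P_R(X)}=P_R(X)\cup\partial_HX$ for every $f$. The inclusion into $\Prob(\cc{X})$ is therefore a continuous injection of a compact space into a Hausdorff space, and hence an embedding.
\end{proof}

The \emph{$\sigma$-compact space} $\cc{\cP(X)}$ is the increasing union of the $\cc{P_R(X)}$, $R\in\N$, with the final topology. It is the disjoint union of $\cP(X)\coloneqq\bigcup_RP_R(X)$ and the closed subset $\partial_HX$.

A homotopy of this $\sigma$-compact space is required to map each $\cc{P_R(X)}\times[0,1]$ continuously into some $\cc{P_S(X)}$. Since $[0,1]$ is compact, it is then also continuous on $\cc{\cP(X)}\times[0,1]$. The corona is a \emph{$Z$-set} if some homotopy starts at the identity and has image in $\cP(X)$ at all positive times.

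\section{The corona as a space of rays}
\label{sec_rays}

In this section we prove Theorem~\ref{thm_B}. By (C2) a point $x\in X$ is determined by its combing path $(H_n(x))_{n\in\N}$. We may therefore regard $X$ as a subset of $\prod_{n\in\N}H_n(X)$. As a countable product of finite sets, this space is compact and metrizable.

\begin{defn}
Let $\Omega$ be the closure of $X$ in $\prod_{n\in\N}H_n(X)$. The elements $\omega=(\omega_n)_{n\in\N}$ of $\Omega\setminus X$ are called \emph{rays}. Two rays $\omega,\omega'$ are \emph{asymptotic} if $\sup_nd(\omega_n,\omega_n')<\infty$.
\end{defn}

\begin{lem}\label{lem_rays}
\mbox{}
\begin{enumerate}[(a)]
\item The points of $X$ are isolated in $\Omega$, and $\omega_n\to\infty$ for every ray $\omega$.
\item Asymptotic rays $\omega,\omega'$ satisfy $d(\omega_m,\omega'_m)\leq3c$ for all $m\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K\subset X$ be finite and $n$ large. By Lemma~\ref{lem_proper}, the open set $\{\omega\in\Omega\mid\omega_n\in K\}$ meets the dense subset $X$ exactly in $K$. It is thus contained in the closure of $K$, so it equals $K$. Hence $K$ is open, and $\omega_n\notin K$ for every ray $\omega$.

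(b) Let $r\coloneqq\sup_nd(\omega_n,\omega_n')$ and fix $m$. By (a) there is an $n\geq m$ such that \eqref{eq_exp} holds at $x=\omega_n$. Each of $\omega$ and $\omega'$ agrees with some combing path in the coordinates $m$ and $n$, so \eqref{eq_coh} bounds the two outer terms in
\[d(\omega_m,\omega_m')\leq d(\omega_m,H_m(\omega_n))+d(H_m(\omega_n),H_m(\omega_n'))+d(H_m(\omega_n'),\omega_m')\leq3c\,.\qedhere\]
\end{proof}

Write $\omega\sim\omega'$ if $\omega=\omega'$ or if $\omega$ and $\omega'$ are asymptotic rays. This is an equivalence relation on $\Omega$. By (b) its graph is the union of the diagonal and
\[\{(\omega,\omega')\in(\Omega\setminus X)^2\mid d(\omega_n,\omega'_n)\leq3c\text{ for all }n\}\,,\]
and this set is closed because $\Omega\setminus X$ is closed by (a). So $\Omega/{\sim}$ is a compact Hausdorff space by (T1).

\begin{thm}\label{thm_rays}
The identity of $X$ extends to a homeomorphism $\Omega/{\sim}\to\cc{X}$.
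\end{thm}

\begin{proof}
Restriction to the dense subset $X$ embeds $C(\Omega/{\sim})$ into the bounded functions on $X$. By Gelfand duality it suffices to show that the image is $C_H(X)$.

\emph{The image lies in $C_H(X)$.} Let $f\in C(\Omega)$ be constant on equivalence classes, and suppose that $f|_X\notin C_H(X)$. Then there are $\varepsilon>0$ and sequences $(x_k)$, $(y_k)$ in $X$ with $|f(x_k)-f(y_k)|\geq\varepsilon$ such that either
\begin{enumerate}[(i)]
\item $x_k\to\infty$ and $d(x_k,y_k)\leq r$ for some fixed $r$, or
\item $y_k=H_{n_k}(x_k)$ with $n_k\to\infty$.
\end{enumerate}
Both sequences tend to infinity. In case (ii) this follows from Lemma~\ref{lem_proper}, as $x_k\neq y_k$. Passing to subsequences we get $x_k\to\omega$ and $y_k\to\omega'$ in $\Omega$, and the limits are rays by Lemma~\ref{lem_rays}(a). For fixed $n$ and large $k$ we have
\[d(\omega_n,\omega_n')=d(H_n(x_k),H_n(y_k))\,,\]
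which is at most $\rho(r)$ in case (i) and at most $c$ in case (ii). Thus $\omega\sim\omega'$, contradicting $|f(\omega)-f(\omega')|\geq\varepsilon$.

\emph{The image contains $C_H(X)$.} Let $f\in C_H(X)$. The continuous functions $\omega\mapsto f(\omega_n)$ converge uniformly to $f$ on the dense subset $X$, so they converge uniformly on $\Omega$ to a continuous extension of $f$. This extension is constant on equivalence classes, because asymptotic rays satisfy $|f(\omega_n)-f(\omega_n')|\leq\Var_{3c}f(\omega_n)\to0$.
\end{proof}

\section{Contractions of the compactification}
\label{sec_contraction}

We first replace each $H_n$ by a partition of unity on $\cc{X}$. These partitions define operators approximating the identity of $C_H(X)$, and the dual maps form the contraction.

\begin{lem}\label{lem_partition}
For every $n\in\N$ there is a continuous partition of unity $(\varphi_{n,v})_{v\in H_n(X)}$ on $\cc{X}$ such that for all $x\in X$
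\begin{enumerate}[(a)]
\item $\varphi_{n,v}(x)\neq0$ implies $d(H_n(x),v)\leq3c$, and
\item $\varphi_{n,H_n(x)}(x)=1$ if $x\in B_n(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\colon\Omega\to\cc{X}$ be the quotient map from Theorem~\ref{thm_rays}. For $v\in H_n(X)$ the set
\[F_v\coloneqq q\big(\{\omega\in\Omega\mid d(\omega_n,v)>3c\}\big)\]
is compact, since the condition depends only on the coordinate $\omega_n$. Lemma~\ref{lem_rays}(b) says that $q(\omega)\notin F_{\omega_n}$ for all $\omega\in\Omega$. So the complements of the $F_v$ form a finite open cover of $\cc{X}$. By (T2) there is a subordinate partition of unity, and it satisfies (a).

To achieve (b), redefine $\varphi_{n,v}(x)$ for $x\in B_n(p)$ to be $1$ if $v=H_n(x)$ and $0$ otherwise. This preserves (a). It also preserves continuity, because only finitely many isolated points are affected.
\end{proof}

We define unital positive operators $T_t$ on $C_H(X)$ for $t\in[0,\infty]$ by
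\[T_nf\coloneqq\sum_{v\in H_n(X)}f(v)\,\varphi_{n,v}\,,\qquad T_{n+s}\coloneqq(1-s)T_n+sT_{n+1}\,,\qquad T_\infty\coloneqq\id\,,\]
where $n\in\N$ and $s\in[0,1]$.

\begin{lem}\label{lem_operators}
For every $f\in C_H(X)$ the path $t\mapsto T_tf$ is norm continuous on $[0,\infty]$.
\end{lem}

\begin{proof}
We only have to show that $T_nf\to f$. Given $\varepsilon>0$, choose a finite set $K\subset X$ outside of which $\Var_{3c}f<\varepsilon$. Let $n$ be so large that $K\subset B_n(p)$ and $H_n^{-1}(K)=K$.

If $x\in K$, then $T_nf(x)=f(H_n(x))$ by Lemma~\ref{lem_partition}(b). If $x\in X\setminus K$, then $H_n(x)\notin K$, and $T_nf(x)$ is a convex combination of values of $f$ on $B_{3c}(H_n(x))$ by Lemma~\ref{lem_partition}(a). In both cases $|T_nf(x)-f(H_n(x))|<\varepsilon$. Since $f\circ H_n\to f$ uniformly, the claim follows.
\end{proof}

\begin{thm}\label{thm_main}
The formula $h_t(\mu)\coloneqq\mu\circ T_t$ defines a continuous map
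\[h\colon\cc{P_R(X)}\times[0,\infty]\to\cc{P_S(X)}\qquad\text{whenever }S\geq\rho(R)+6c\,.\]
We have $h_0\equiv p$, $h_\infty(\mu)=\mu$ and $h_t(p)=p$ for all $t$, and the image of $h_t$ lies in $P_S(X)$ for all $t<\infty$.

Consequently, $h$ is a contraction of the $\sigma$-compact space $\cc{\cP(X)}$ which fixes $p$, and $\partial_HX$ is a $Z$-set in $\cc{\cP(X)}$.
\end{thm}

\begin{proof}
As the $T_t$ are unital and positive, $h$ is defined on all of $\Prob(\cc{X})\times[0,\infty]$, with values in $\Prob(\cc{X})$. It is continuous by Lemma~\ref{lem_operators} and the estimate
\[|\mu(T_tf)-\nu(T_sf)|\leq\|T_tf-T_sf\|+|\mu(T_sf)-\nu(T_sf)|\,,\]
whose right hand side tends to $0$ as $(\mu,t)\to(\nu,s)$.

Clearly $h_\infty$ is the identity. At integer times we have
\[h_n(\mu)=\sum_{v\in H_n(X)}\mu(\varphi_{n,v})\,\delta_v\,,\]
and in between $h$ interpolates linearly. So for $t<\infty$ the measure $h_t(\mu)$ is supported on a finite subset of $X$. Further, $h_0\equiv p$ because $H_0(X)=\{p\}$, and $h_t(p)=p$ by Lemma~\ref{lem_partition}(b) and (C1).

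Now let $\mu\in P_R(X)$ and $t\in[n,n+1]$. By Lemma~\ref{lem_partition}(a) the support of $h_t(\mu)$ lies in the $3c$-neighborhood of
\[H_n(\supp\mu)\cup H_{n+1}(\supp\mu)\,,\]
a set of diameter at most $\rho(R)$. Hence $h$ maps $P_R(X)\times[0,\infty)$ into $P_S(X)$. By Lemma~\ref{lem_measures}, the set $P_R(X)\times[0,\infty)$ is dense in $\cc{P_R(X)}\times[0,\infty]$, and $\cc{P_S(X)}$ is a compact, hence closed, subspace of $\Prob(\cc{X})$. Therefore $h$ maps $\cc{P_R(X)}\times[0,\infty]$ continuously into $\cc{P_S(X)}$. For $t<\infty$ the measure $h_t(\mu)$ is supported on $X$, so it is not a point of the corona and lies in $P_S(X)$.

The formula for $h$ does not involve $R$, so these maps form a single homotopy of the $\sigma$-compact space $\cc{\cP(X)}$. Reparametrize it as $s\mapsto h_{(1-s)/s}$ for $s\in[0,1]$, with $1/0=\infty$. It then starts at the identity, ends at the constant map $p$, and has image in $\cP(X)$ for all $s>0$.
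\end{proof}

This completes the proof of Theorem~\ref{thm_A}.

\section{Final remarks}

We close with a comment on the hypotheses. It is not needed for the results above.

\subsection*{How much coherence is used}

Outside of Lemma~\ref{lem_proper}, we applied \eqref{eq_coh} only with $m$ fixed and $n$ as large as we pleased. So call a combing \emph{eventually coherent} if there is a $c$ such that, for each $m$, the maps $H_m\circ H_n$ and $H_m$ are $c$-close for all sufficiently large $n$. Call it \emph{proper} if it satisfies the conclusion of Lemma~\ref{lem_proper}; by (C2) this agrees with the notion of \cite{EW}. The same proofs then give Theorems~\ref{thm_A} and~\ref{thm_B} for all proper, expanding and eventually coherent combings.

Among proper combings, this is the exact range of the method. Suppose that for every $m$ there is a partition of unity in $C_H(X)$ as in Lemma~\ref{lem_partition}(a), with some constant $D$ independent of $m$ in place of $3c$. Fix $m$. For each $x$ there is a $v$ with $\varphi_{m,v}(x)\geq1/|H_m(X)|$. By the two conditions defining $C_H(X)$, we also have $\varphi_{m,v}(y)>0$ in either of the following cases:
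\begin{itemize}
\item $y\in B_r(x)$, and $x$ lies outside a finite set depending on $r$ and $m$;
\item $y=H_n(x)$, and $n$ exceeds a bound depending on $m$.
\end{itemize}
In both cases $d(H_m(x),H_m(y))\leq2D$. So $H$ is expanding and eventually coherent.

\end{document}
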